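\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\title[Sharp thresholds for the least-favorable location]{Sharp Thresholds for the Least-Favorable Location in Binomial Top-$t$ Selection}
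\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the best $t$ of $k$ Bernoulli populations are selected from $n$ observations each, the least-favorable configuration for an indifference gap $\delta$ has two levels, $p$ and $p+\delta$. Wu and Chen proved that the location $p$ is unique once $n$ exceeds an unspecified threshold depending on $k,t,\delta$. They conjectured that it equals $(1-\delta)/2$ for every even $n$ when $k=2t$. We determine the threshold. It is bounded in $\delta$, and the smallest threshold valid for all gaps and all problems with at most $k$ populations is
\[
 \{4/\pi^3+o(1)\}\,k\log k .
\]
For a fixed gap it is asymptotic to $-2\log k/\log(1-\delta^2)$, and we also find the second-order term. Above these thresholds one formula gives the displacement from the center, uniformly in $k,t,\delta$. The conjecture is false: counterexamples exist for every even $n\ge16$, and for every $\delta$ at all large even $n$. The proofs start from an exact formula for the slope of the probability of correct selection and measure the lattice oscillation in that slope.
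\end{abstract}

\maketitle

\section{Introduction}

Suppose that each of $k$ Bernoulli populations is observed $n$ times and that the $t$ populations with the most successes are retained, ties being resolved at random. A guarantee for this rule is a lower bound on the probability of correct selection (PCS), valid whenever the top $t$ success probabilities exceed the others by at least $\delta$. By the reduction of Bofinger~\cite{Bofinger}, it suffices to consider $k-t$ probabilities equal to $p$ and $t$ equal to $p+\delta$. The question is which value of $p$ is least favorable.

The natural guess is $\pc=(1-\delta)/2$. It is the large-sample answer of Sobel and Huyett~\cite{SH} for $t=1$, and Eaton and Gleser~\cite{EG} showed that it is exact for two populations when $n\ge\max\{4,\delta^{-1}\}$. The closest work to ours is that of Wu and Chen~\cite{WC}. They extended the two-population result to all $n\ge2$. For fixed $k,t,\delta$ they proved that the least-favorable location $p^*$ is unique for $n\ge n_0(k,t,\delta)$, that it then equals $\pc$ if $k=2t$, and that otherwise
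\begin{equation}\label{eq:WC}
 p^*-\pc=(k-2t)C_\delta n^{-1/2}e^{-n\Gamma_\delta}\{1+o(1)\}.
\end{equation}
Here
\[
 \tau=\Bigl(\frac{1-\delta}{1+\delta}\Bigr)^{1/3},\qquad
 e^{\Gamma_\delta}=\frac{4(1-\tau+\tau^2)}{(1+\tau)^2},\qquad
 C_\delta=\frac{\tau^2}{3\sqrt{3\pi}\,(1+\tau)^2(1-\tau+\tau^2)}.
\]
On numerical evidence they conjectured that, when $k=2t$, the center is the unique least-favorable location for every even $n$ \cite[Section~6]{WC}.

Their theorem gives no bound on $n_0$. Its proof uses inclusion--exclusion over misranked pairs, so it needs $n\delta^2\to\infty$ and a PCS tending to one. It therefore does not cover the usual design problem, in which $n$ is chosen to reach a prescribed PCS and $\delta$ is of order $n^{-1/2}$.

We remove this restriction and find the size of $n_0$. Uniqueness holds for all $t$ and all $\delta\in(0,1)$ as soon as $n\ge\{4/\pi^3+o(1)\}k\log k$, and the constant cannot be lowered. For a fixed gap, $k$ may grow exponentially in $n$, and we obtain the exact threshold to two terms. In both ranges a single formula gives $p^*-\pc$. It reduces to \eqref{eq:WC} in the setting of \cite{WC}, while in the design regime it gives a displacement of order $n^{-1/2}$. Beyond the fixed-gap threshold, centering can fail whatever the parity of $n$, so the conjecture is false.

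Our argument does not expand over misranked pairs. We write the derivative of the PCS as one integral over the level at which a low and a high population tie. The integral is a smooth trend plus an oscillation caused by the lattice, and the thresholds are the points at which the oscillation becomes steeper than the trend. For small gaps we measure it by Poisson summation. For fixed gaps it is a log-periodic function of $t$, of the kind known from ties among discrete maxima \cite{ESS,KP}. We also use one-dimensional forms of the asymmetric Brascamp--Lieb inequality of Menz and Otto~\cite{MO} and of the isoperimetric comparison of Bakry and Ledoux~\cite{BL}, and include their short proofs.

Section~\ref{sec:main} states the results. Section~\ref{sec:slope} derives the slope formula and states its approximations. Section~\ref{sec:proof} proves the main theorem and evaluates the displacement, and Section~\ref{sec:counter} gives the counterexamples. Section~\ref{sec:conclusion} lists what remains open. The appendices contain the uniform estimates.

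\section{Problem and main results}\label{sec:main}

\subsection{Model and classical reduction}

Let $1\le t<k$ and $0<\delta<1$. Put $s=k-t$ and $q=p+\delta$, and write $\bar p=1-p$ for complements. Take independent counts $X_1,\dots,X_s\sim\Bin(n,p)$ and $Y_1,\dots,Y_t\sim\Bin(n,q)$. To break ties, add an independent uniform variable on $(0,1)$ to each count, and call the results $\tX_i$ and $\tY_l$. The PCS is
\[
 P(p)=\Pp\bigl(\max_i\tX_i<\min_l\tY_l\bigr),\qquad 0\le p\le1-\delta,
\]
and $Q=1-P$. The minimum of $P$ is the worst PCS over the preference zone \cite{Bofinger}. If $P$ has a unique minimizer and it is interior, the corresponding two-level vector is the only least-favorable configuration, up to relabeling \cite[Proposition~2.1]{WC}. We therefore study $P$ alone.

\subsection{The two-level objective}

Let $f_\theta$ be the mass function of $\Bin(n,\theta)$. For $x\in[0,n+1)$ we always write $x=j+u$, with $j$ an integer and $0\le u<1$. Unmarked integrals in $x$ are over this range. Define
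\begin{equation}\label{eq:abW}
 F_\theta(x)=\sum_{i<j}f_\theta(i)+uf_\theta(j),\qquad
 a=F_p,\qquad b=1-F_q,\qquad W=a^{s-1}b^{t-1}.
\end{equation}
Then $P=\int b^t\,d(a^s)$. The map $x\mapsto n+1-x$ shows that $P$ is unchanged if we exchange $s$ with $t$ and $p$ with $1-\delta-p$. We call this \emph{reflection}; at $p=\pc$ it exchanges $a$ and $b$. The displacement will be expressed through
\begin{equation}\label{eq:Delta}
 \Delta=\frac{\int\binom nj^2(j/n-u)\,W\,dx}{\int\binom nj^2W\,dx}\bigg|_{p=\pc},
\end{equation}
which vanishes when $s=t$, by reflection.

\subsection{Main results}

Put
\[
 \lambda=\log\frac{1+\delta}{1-\delta},\qquad
 J_\delta=-\log(1-\delta^2),\qquad
 d_n=\sqrt{\frac{n\log n}{8}} .
\]

\begin{theorem}[Uniform uniqueness and location]\label{thm:main}
Fix $\varepsilon\in(0,1)$. There is $n_0(\varepsilon)$ with the following property. Let $n\ge n_0(\varepsilon)$, $1\le t<k$ and $0<\delta<1$, and suppose that either
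\begin{enumerate}[label=\textup{(\Alph*)}]
\item $k\le(1-\varepsilon)\dfrac{\pi^3}{4}\dfrac{n}{\log n}$, or
\item $\delta\ge n^{-1/2}\log n$ and $\log k\le\frac12nJ_\delta-(1+\varepsilon)\lambda d_n$.
\end{enumerate}
Then $P$ has a unique minimizer $p^*$, which is interior. If $k=2t$, then $p^*=\pc$. In general
\begin{equation}\label{eq:main}
 p^*-\pc=(1-\delta^2)\,\Delta\,\{1+o(1)\}
\end{equation}
as $n\to\infty$, uniformly over all such $k,t,\delta$.
\end{theorem}

Neither condition can be relaxed by changing the sign of $\varepsilon$.

\begin{theorem}[Failure of centering]\label{thm:sharp}
In each of the following balanced problems $k=2t$, the center $\pc$ does not minimize $P$. By reflection, the minimizer is then not unique.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\kappa>\pi^3/4$ is fixed, $n$ is odd and large, $t=\lfloor\kappa n/(2\log n)\rfloor$, and $\delta$ is small enough in terms of $n$.
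\item $\delta,\varepsilon\in(0,1)$ are fixed, $n$ is large and of either parity, and $t$ is a suitable integer with
$\log t=\frac12nJ_\delta-(1-\varepsilon)\lambda d_n+O(\log n)$.
\item $n\ge16$ is even, $\delta$ is close enough to $1$, and $t$ is a suitable integer.
\end{enumerate}
Each of \textup{(ii)} and \textup{(iii)} disproves the even-sample conjecture of \cite{WC}.
\end{theorem}

Let $n_*(k,\delta)$ be the least $n_0$ such that, for all $n\ge n_0$, every problem with gap $\delta$ and at most $k$ populations has a unique least-favorable location. Solving the conditions of the two theorems for $n$ gives the following.

\begin{corollary}[Sharp thresholds]\label{cor:threshold}
For every $k$, $\sup_\delta n_*(k,\delta)$ is finite. As $k\to\infty$,
\[
 \sup_{0<\delta<1}n_*(k,\delta)=\Bigl\{\frac4{\pi^3}+o(1)\Bigr\}k\log k,
\]
and for each fixed $\delta$,
\[
 n_*(k,\delta)=\frac{2\log k}{J_\delta}
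 +\Bigl\{\frac{\lambda}{J_\delta^{3/2}}+o(1)\Bigr\}\sqrt{\log k\,\log\log k}.
\]
\end{corollary}

We next evaluate \eqref{eq:main}. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Let $D(\cdot\|\cdot)$ be the Bernoulli relative entropy, and put $r_\delta=\tau/(1+\tau)$.

\begin{theorem}[The displacement at every gap]\label{thm:disp}
Let $n\to\infty$ along problems with $k\ne2t$ that satisfy \textup{(A)} or \textup{(B)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k,t$ are fixed and $\sqrt n\,\delta\to z\in[0,\infty)$, then, with $W_z(y)=\Phi(z+y)^{s-1}\Phi(z-y)^{t-1}$,
\[
 \sqrt n\,(p^*-\pc)\longrightarrow
 \frac16\,\frac{\int_{\mathbb R}ye^{-y^2}W_z(y)\,dy}{\int_{\mathbb R}e^{-y^2}W_z(y)\,dy}.
\]
\item If $n\delta^2\to\infty$, $n^3(1-\delta)\to\infty$ and $\log k\le(1-\varepsilon)nD(r_\delta\|\pc)$, then \eqref{eq:WC} holds.
\item If $k,t$ are fixed and $n^3\pc\to z\in[0,\infty)$, then
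\[
 p^*-\pc\sim(k-2t)(1-\delta)\frac{\sqrt{\pi n}}{4^n}
 \Bigl\{\frac{2}{(s+1)(t+1)}+\frac13\sum_{j\ge1}\frac{z^j}{(j!)^3}\Bigr\}.
\]
\end{enumerate}
Consequently, for $n$ large in terms of $k$ alone, $p^*-\pc$ has the sign of $k-2t$ for every $t$ and $\delta$.
\end{theorem}

For fixed $\delta$, the last hypothesis of (b) implies (B) for large $n$. Thus \eqref{eq:WC} remains true for exponentially many populations. The sign rule does not extend to the whole range (B); see Proposition~\ref{prop:reverse}. For $t=1$, however, it needs no asymptotics.

\begin{proposition}[Selecting one population]\label{prop:one}
If $t=1$ and $k\ge3$, then for every $n\ge1$ and $\delta\in(0,1)$ we have $P'<0$ on $(0,\pc]$. Hence every least-favorable location exceeds $\pc$.
\end{proposition}

\section{The slope identity}\label{sec:slope}

\subsection{Exact formulas}

For $0<p<1-\delta$ define
\[
 \xi=\logit p+\logit q,\qquad
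 \chi=e^\xi u\Bigl(1-\frac jn\Bigr)-(1-u)\frac jn .
\]
The variable $\xi$ increases with $p$ and vanishes at $\pc$.

\begin{lemma}[Slope of the PCS]\label{lem:slope}
For $0<p<1-\delta$,
\[
 P'(p)=\frac{st\,n\delta}{pq}\int f_p(j)f_q(j)\,\chi W\,dx .
\]
\end{lemma}

\begin{proof}
Differentiating the binomial distribution function gives
\begin{equation}\label{eq:dF}
 -\partial_\theta F_\theta(x)
 =f_\theta(j)\Bigl\{\frac{(1-u)j}{\theta}+\frac{u(n-j)}{\bar\theta}\Bigr\}.
\end{equation}
Differentiate $P=\int b^t\,d(a^s)$ and integrate by parts to obtain
\[
 P'=\int\partial_p(b^t)\,d(a^s)-\int\partial_p(a^s)\,d(b^t)
 =st\int W\{f_p(j)\,\partial_pb+f_q(j)\,\partial_pa\}\,dx .
\]
Now insert \eqref{eq:dF}, using $1/p-1/q=\delta/(pq)$ and $1/\bar q-1/\bar p=e^\xi\delta/(pq)$.
\end{proof}

Let $M$ have the law $\mu_\xi(j)\propto\binom nj^2e^{\xi j}\propto f_p(j)f_q(j)$, and let $U$ be an independent uniform variable. Evaluate functions of $(j,u)$ at $(M,U)$, and put
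\[
 \Lambda=\frac{\Ee[\chi W]}{\Ee W}.
\]
Then $P'$ is a smooth positive multiple of $\Lambda$, and $\Lambda(\pc)=-\Delta$. The function $\Lambda$ is also defined and smooth at $\delta=0$.

The kernel in Lemma~\ref{lem:slope} has a nonnegative antiderivative on each cell. Put $c_j=e^\xi(1-j/n)+j/n$ and
\[
 G(x)=\binom nj^2e^{\xi j}\frac{\chi^2}{2c_j}.
\]
Then $G'=\binom nj^2e^{\xi j}\chi$ between integers, and $G$ vanishes at $0$ and $n+1$. Its jump at $j\in\{1,\dots,n\}$ is
\[
 g_j=\frac12\binom{n-1}{j-1}^2e^{\xi j}\Bigl(\frac1{c_j}-\frac{e^\xi}{c_{j-1}}\Bigr).
\]
Integration by parts gives
\begin{equation}\label{eq:square}
 \int\binom nj^2e^{\xi j}\chi W\,dx=-\int G\,dW-\sum_{j=1}^ng_jW(j).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
If $\xi\le0$, every $c_j$ lies in $[e^\xi,1]$, so $g_j\ge0$. Since $W=a^{k-2}$ is strictly increasing, \eqref{eq:square} is negative.
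\end{proof}

At $\xi=0$ the jumps vanish. Expand $dW$ in \eqref{eq:square} and reflect the term containing $db$. This gives
\begin{equation}\label{eq:Delta2}
 \Delta=\frac{\int\binom nj^2f_{\pc}(j)(u-j/n)^2\,\Xi\,dx}{2\int\binom nj^2W\,dx},\qquad
 \Xi=(s-1)a^{s-2}b^{t-1}-(t-1)a^{t-2}b^{s-1}.
\end{equation}

\subsection{Uniform approximations}

Uniqueness will follow from showing that $\Lambda$ increases on an interval containing every minimizer. For large gaps, $W$ is close to $1$ where $\mu_\xi$ has appreciable mass.

\begin{proposition}[Large gaps]\label{prop:large}
Assume \textup{(B)}. There is an absolute constant $C_1$ such that, for $n$ large in terms of $\varepsilon$, every minimizer of $P$ satisfies
\begin{equation}\label{eq:window}
 n\delta^2\xi^2\le C_1\log(2/\delta).
\end{equation}
Uniformly on this interval, $\xi\to0$ and $\partial_\xi\Lambda\to1/8$.
\end{proposition}

For small gaps, $W$ may be concentrated on as few as $\sqrt{n/k}$ cells. The oscillation is then of size about $\exp(-\pi^3np\bar p/k)$, and differentiation in $p$ multiplies it by $n$.

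\begin{proposition}[Small gaps]\label{prop:small}
Fix $\kappa>0$ and a compact interval $\mathcal K\subset(0,1)$, and put $\beta=\pi^3p\bar p/\kappa$. Uniformly for $k\le\kappa n/\log n$, $0\le\delta\le n^{-1/2}\log n$ and $p\in\mathcal K$,
\[
 \partial_p^i\Bigl\{\Lambda-\frac{p(2q-1)}{2\bar q}\Bigr\}
 =O\bigl(n^{-1/2+o(1)}+n^{i-\beta+o(1)}\bigr),\qquad i=0,1.
\]
\end{proposition}

The ends of the interval are handled by comparing values of $P$.

\begin{proposition}[Exclusion of the ends]\label{prop:ends}
There is an absolute $\varepsilon_0>0$ with the following property. If $k\le8n/\log n$, $0<\delta\le n^{-1/2}\log n$ and $n$ is large, then $P(p)>P(\pc)$ whenever $q\le\varepsilon_0$ or $p\ge1-\varepsilon_0$.
\end{proposition}

These propositions are proved in Appendices~\ref{app:large}, \ref{app:small} and~\ref{app:ends}, respectively.

\section{Proof of the main theorem}\label{sec:proof}

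\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta=\tanh(\lambda/2)$ and $J_\delta=\int_0^\lambda\tanh(v/2)\,dv$, we have
\begin{equation}\label{eq:Jlambda}
 \lambda\ge2\delta,\qquad \tfrac12\lambda\delta\le J_\delta\le\lambda\delta .
\end{equation}
For $\delta\ge n^{-1/2}\log n$ and large $n$, the bound on $\log k$ in (B) therefore exceeds $\log n$. So (A) implies (B) for such gaps, and only two cases need attention. In each we find an interval, containing $\pc$ and all minimizers, on which uniformly
\begin{equation}\label{eq:Lprime}
 \partial_p\Lambda=\frac{1+o(1)}{1-\delta^2}.
\end{equation}

Under (B), take the interval \eqref{eq:window}. On it, $\logit p$ and $\logit q$ differ from their central values by at most $|\xi|=o(1)$. Hence
\[
 \frac{d\xi}{dp}=\frac1{p\bar p}+\frac1{q\bar q}=\frac{8+o(1)}{1-\delta^2},
\]
and Proposition~\ref{prop:large} gives \eqref{eq:Lprime}.

Now assume (A) and $\delta\le n^{-1/2}\log n$, and put $\kappa=(1-\varepsilon)\pi^3/4<8$. By Proposition~\ref{prop:ends}, the minimizers lie in a fixed compact subinterval of $(0,1)$ and are zeros of $\Lambda$. By the case $i=0$ of Proposition~\ref{prop:small}, they tend uniformly to $1/2$. Near $1/2$ we have $\beta>1+\varepsilon/2$, so the case $i=1$ gives \eqref{eq:Lprime} on a shrinking interval about $1/2$.

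In both cases $\Lambda$ has at most one zero in the interval, so the minimizer is unique. The mean-value theorem, \eqref{eq:Lprime} and $\Lambda(\pc)=-\Delta$ give \eqref{eq:main}. If $s=t$, then $\Delta=0$ and $p^*=\pc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
By reflection we may assume $s>t$. We evaluate \eqref{eq:Delta2}.

(a) Put $j=(n+y\sqrt n)/2$. The local limit theorem gives
\[
 a\to\Phi(z+y),\qquad b\to\Phi(z-y),\qquad \sqrt n f_{\pc}(j)\to2\phi(z+y).
\]
After normalization, $\binom nj^2$ tends to $e^{-y^2}$ with Gaussian domination. Also $\int_0^1(u-\frac12)^2du=\frac1{12}$. Undoing the reflection that led to \eqref{eq:Delta2}, we get
\[
 \sqrt n\,\Delta\to\frac1{12}\int e^{-y^2}W_z'\,dy\Big/\int e^{-y^2}W_z\,dy .
\]
An integration by parts gives the stated limit. It is positive because $W_z(y)>W_z(-y)$ for $y>0$.

(b) Write $r=r_\delta$ and $D=D(r\|\pc)$. We have
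\[
 \binom nj^2f_{\pc}(j)=4^ne^{-n\Gamma_\delta}f_r(j)^3 .
\]
Since $nr\to\infty$, the local limit theorem gives $\sum_jf_r(j)^3\sim(2\pi\sqrt3\,nr\bar r)^{-1}$. Under the weights $f_r(j)^3$, the deviation $j-nr$ is of order $\sqrt{nr}$. Chernoff's bound and $D(r\|1-\pc)\ge D$ give
\[
 \Pp(X\ge j)\le e^{-nD-\frac23\lambda(j-nr)},\qquad
 \Pp(Y\le j)\le e^{-nD+\frac43\lambda(j-nr)} .
\]
Inspection of the limits $\delta\to0$ and $\delta\to1$ shows that $D\asymp r\lambda\delta$ uniformly. The hypotheses give $nr\delta^2\to\infty$, so $nD\to\infty$ and $\lambda\sqrt{nr}=o(nD)$. Thus $k(\bar a+\bar b)\to0$ in probability under these weights. Now
\[
 \Xi=(s-t)a^{s-2}b^{t-1}+(t-1)a^{t-2}b^{t-1}(a^{s-t}-b^{s-t}).
\]
We have $|a^{s-t}-b^{s-t}|\le(s-t)(\bar a+\bar b)$, and both $(t-1)a^{t-2}\bar a$ and $(t-1)b^{t-1}\bar b$ are at most $1$. Hence $\Xi/(s-t)$ is bounded and tends to $1$ in probability.

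For the denominator, $\frac12-r\asymp\delta$, so $\mu_0$ gives probability $1-o(1)$ to $[nr,n-nr]$. There $1-W\le2ke^{-nD}\to0$. Therefore $\int\binom nj^2W\,dx\sim\binom{2n}n\sim4^n/\sqrt{\pi n}$, and
\[
 \Delta\sim\frac{s-t}2\,\sqrt{\pi n}\;e^{-n\Gamma_\delta}\,
 \frac{\frac13-r\bar r}{2\pi\sqrt3\,nr\bar r}.
\]
Substituting $r\bar r=\tau/(1+\tau)^2$ and $1-\delta^2=4\tau^3/(1+\tau^3)^2$ in \eqref{eq:main} gives \eqref{eq:WC}.

(c) Again $\int\binom nj^2W\,dx\sim4^n/\sqrt{\pi n}$. The weight $\binom nj^2f_{\pc}(j)$ is at most $(n^3\pc)^j/(j!)^3$ and tends to $z^j/(j!)^3$. On the cell $j=0$ we have $a\to u$ and $b\to1$, so
\[
 \int_0^1u^2\,\Xi\,du\to\frac{s-1}{s+1}-\frac{t-1}{t+1}=\frac{2(s-t)}{(s+1)(t+1)}.
\]
On each other fixed cell the corresponding integral tends to $(s-t)/3$. Dominated convergence gives the formula.

Finally, for fixed $k,t$, every sequence of gaps has a subsequence covered by (a), (b) or (c). This proves the assertion about the sign.
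\end{proof}

\section{Counterexamples to centering}\label{sec:counter}

Theorem~\ref{thm:sharp}(i) uses the notation of Appendix~\ref{app:small} and is proved in Section~\ref{app:odd}. Here we prove the two parts that concern even samples.

\subsection{Every even sample size from sixteen onward}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
Fix $n=2m$ with $m\ge8$, and put $\omega=m^2/(m+1)$. Let $\eta=\pc\downarrow0$ and choose
\[
 s=t=\Bigl\lceil\omega\Big/\Bigl\{\binom n{m-1}\eta^{m-1}\Bigr\}\Bigr\rceil .
\]
For fixed $h\in(-1,1)$ take $p=\eta(1+h)$, so that $\bar q=\eta(1-h)$.

The probability that the largest low count is $i$ and the smallest high count is $j$ is $O(\eta^{(i-m+1)_++(m+1-j)_+})$. An error requires $i\ge j$. Up to $O(\eta^3)$, only $i=j\in\{m-1,m,m+1\}$ can therefore contribute.

At level $m$, one low and one high population tie, to leading order. They contribute
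\[
 \{1+o(1)\}\,\tfrac12\omega^2\eta^2(1+1/m)^2(1-h^2)^m .
\]
At level $m-1$ there is one high population, with probability asymptotic to $\omega\eta^2(1-h)^{m+1}$. The number of low populations at that level is asymptotically Poisson with mean $\nu=\omega(1+h)^{m-1}$. One of them wins the tie with limiting probability $1-(1-e^{-\nu})/\nu$. Level $m+1$ is the reflection of level $m-1$. Hence
\[
 \frac{Q(p)}{\omega\eta^2}\longrightarrow
 q_0(h):=\frac{\omega(m+1)^2}{2m^2}(1-h^2)^m+g(h)+g(-h),
\]
where
\[
 g(h)=(1-h)^{m+1}-\frac{(1-h)^{m+1}}{\omega(1+h)^{m-1}}
 +\frac{(1-h)^{m+1}}{\omega(1+h)^{m-1}}\,e^{-\omega(1+h)^{m-1}} .
\]
The first two terms of $g$ have second derivatives $m(m+1)$ and $-(4m^2-2)/\omega$ at $0$. The second derivative of the third is a positive multiple of
\[
 \{2m+\omega(m-1)\}^2-2-\omega(m-1)(m-2)>0 .
\]
Therefore
\[
 q_0''(0)>-\frac{\omega(m+1)^2}{m}+2m(m+1)-\frac{8m^2-4}{\omega}
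 =(m+1)\Bigl(m-8+\frac4{m^2}\Bigr)>0 .
\]
Since $q_0$ is even, $q_0(h)>q_0(0)$ for some small $h$. For this $h$ and all small $\eta$, $Q(p)>Q(\pc)$.
\end{proof}

\subsection{Every fixed gap}

Fix $\delta$. Put $\rho=e^\lambda$, $\gamma(u)=1-u+u/\rho$, and
\[
 \Omega(\omega)=\sum_{i\in\Zz}\int_0^1\bigl(u-\tfrac12\bigr)\,
 \omega\rho^{-i}\gamma(u)\,e^{-\omega\rho^{-i}\gamma(u)}\,du,\qquad\omega>0 .
\]

\begin{lemma}\label{lem:Omega}
The function $\Omega$ takes both positive and negative values.
\end{lemma}

\begin{proof}
It is continuous and satisfies $\Omega(\rho\omega)=\Omega(\omega)$. For $\nu\in(2\pi/\lambda)\Zz$, unfold the sum and use $\rho^{\mathrm i\nu}=1$ to get
\[
 \int_1^\rho\Omega(\omega)\,\omega^{\mathrm i\nu}\frac{d\omega}\omega
 =\Gamma(1+\mathrm i\nu)\int_0^1\bigl(u-\tfrac12\bigr)\gamma(u)^{-\mathrm i\nu}du
 =\frac{\mathrm i\nu\,\Gamma(1+\mathrm i\nu)}{2\delta(1-\mathrm i\nu)(2-\mathrm i\nu)} .
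\]
This vanishes only at $\nu=0$. So $\Omega$ has mean zero over a period and is not identically zero.
\end{proof}

Fix $c,\omega>0$ and work at $p=\pc$. Put
\[
 T(j)=\Pp(X\ge j),\qquad j_0=\lfloor n/2-cd_n\rfloor,\qquad t=\lceil\omega/T(j_0)\rceil .
\]
Stirling's formula gives
\begin{equation}\label{eq:tchoice}
 \log t=\tfrac12nJ_\delta-c\lambda d_n+O(\log n),\qquad
 \mu_0(j_0)=n^{-(1+c^2)/2+o(1)} .
\end{equation}
On the cell $j=j_0+i$, with $i$ fixed, $f_{\pc}(j+1)/f_{\pc}(j)\to1/\rho$. Together with \eqref{eq:dF} and $dp/d\xi=p\bar p/2$, this gives
\begin{equation}\label{eq:cell}
 t\bar a\to\omega\rho^{-i}\gamma(u),\qquad
 \partial_\xi a\sim-\frac{n\delta}4\,\bar a,\qquad
 b^{t-1}\to1,\qquad \frac{\mu_0(j)}{\mu_0(j_0)}\to1 .
\end{equation}

We need a bound to sum these limits over $i$. The ratio $T(j+1)/T(j)$ stays below a constant less than $1$ for $j\ge n(\pc+\frac12)/2$. Hence $t\bar a$ decays geometrically for $i>0$, while $a^{t-1}\le e^{-(t-1)\bar a}$ decays faster than geometrically for $i<0$. For some $C,c'>0$ and all $i$, it follows that
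\begin{equation}\label{eq:dom}
 \nu_j:=a(j+1)^{t-1}-a(j)^{t-1}\le Ce^{-c'|i|},\qquad
 t\bar a\,a^{t-1}\le Ce^{-c'|i|}.
\end{equation}
Also $\mu_0(j_0+i)\le\mu_0(j_0)e^{o(1)|i|}$, by log-concavity. Dominated convergence therefore applies.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Take $c=1-\varepsilon$, $s=t$, and $\omega$ with $\Omega(\omega)>0$. Since $\Lambda(\pc)=0$, the sign of $P''(\pc)$ is that of the following derivative at $\xi=0$:
\[
 \partial_\xi\Ee[\chi W]
 =\Ee\bigl[U(1-\tfrac Mn)W\bigr]
 +\Ee\bigl[(U-\tfrac Mn)(M-\tfrac n2)W\bigr]
 +\Ee\bigl[(U-\tfrac Mn)\,\partial_\xi W\bigr].
\]
The first term is at most $1$. The variation of $W$ on cell $j$ is at most $\nu_j+\nu_{n-j}$. By \eqref{eq:dom}, the absolute value of the second term is thus at most
\[
 \frac{\Var M}n+2\sum_j\mu_0(j)\,|j-n/2|\,\nu_j=O\{1+d_n\mu_0(j_0)\}=O(1).
\]
By reflection, the third term is $2\Ee[(U-M/n)\,b^{t-1}\partial_\xi(a^{t-1})]$. By \eqref{eq:dF}, $|\partial_\xi(a^{t-1})|\le n\,\partial_x(a^{t-1})$. So \eqref{eq:cell} and \eqref{eq:dom} show that this term equals
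\[
 -\tfrac12n\delta\,\mu_0(j_0)\{\Omega(\omega)+o(1)\}.
\]
Since $c<1$, \eqref{eq:tchoice} gives $n\mu_0(j_0)\to\infty$. Hence $P''(\pc)<0$ for large $n$.
\end{proof}

The same oscillation can reverse the displacement while the minimizer is still unique.

\begin{proposition}[Reversal of the sign]\label{prop:reverse}
Fix $\delta,\varepsilon\in(0,1)$. For every large $n$ there is $t$ such that $k=2t+1$ satisfies \textup{(B)} and $p^*<\pc$.
\end{proposition}

\begin{proof}
Take $c=1+2\varepsilon$, $s=t+1$, and $\omega$ with $\Omega(\omega)<0$. Then (B) follows from \eqref{eq:tchoice}. Reflection gives $\Ee[(M/n-U)(ab)^{t-1}]=0$. Therefore, by \eqref{eq:cell} and \eqref{eq:dom},
\[
 \Delta\,\Ee W=\Ee\bigl[(U-\tfrac Mn)\,\bar a\,(ab)^{t-1}\bigr]
 =t^{-1}\mu_0(j_0)\{\Omega(\omega)+o(1)\}<0 .
\]
Now apply \eqref{eq:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Uniqueness of the least-favorable location does not require a large value of $n\delta^2$. For a fixed number of populations it holds at all gaps once $n$ is large. In a balanced design with $n\ge\{4/\pi^3+o(1)\}k\log k$, the worst-case PCS is exactly the PCS at the center. An even sample size does not remove the need for a condition on $k$.

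Three questions are not settled here. We do not know whether the even-sample conjecture holds for $n\le14$. We have found the sharp threshold for the worst gap and for each fixed gap, but not for every sequence of gaps. Finally, we have not proved that $p^*-\pc$ has the sign of $k-2t$ throughout the range (A).

\appendix

\section{Large gaps}\label{app:large}

We prove Proposition~\ref{prop:large}. Let $\psi(y)=\log(1+e^y)$ and $\vartheta=\psi'(\xi/2)$, so that $\mu_\xi\propto f_\vartheta^2$. Write $\logit p=\xi/2-\lambda'$ and $\logit q=\xi/2+\lambda'$. Then $\delta\le\tanh(\lambda'/2)$, so $\lambda'\ge\lambda$.

\medskip\noindent\emph{Step 1: the weight $W$.}
Assume \eqref{eq:window}, with any fixed $C_1$. Then $\xi^2=O(1/\log n)$ and $\vartheta\to1/2$. Put $d=(1+\varepsilon/2)d_n$. Chernoff's bound with parameter $\lambda$, together with $\lambda'\ge\lambda$, gives
\[
 \log\Pp(X\ge n\vartheta-d)\le\lambda d-n\int_0^\lambda(\lambda-v)\,\psi''(\xi/2-v)\,dv .
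\]
The integral equals $J_\delta/2$ at $\xi=0$. On the range involved, $|(\log\psi'')'(y)|=|\tanh(y/2)|\le\delta+|\xi|$. So the integral is at least $\frac12J_\delta\{1-|\xi|(\delta+|\xi|)\}$. By \eqref{eq:Jlambda} and \eqref{eq:window},
\[
 nJ_\delta|\xi|(\delta+|\xi|)\le\lambda\sqrt{C_1n\log(2/\delta)}\,(\delta+|\xi|)=o(\lambda d_n).
\]
The same argument applies to $Y$. Condition (B) now yields
\begin{equation}\label{eq:tails}
 k\,\Pp(X\ge n\vartheta-d)+k\,\Pp(Y\le n\vartheta+d)\le e^{-\{\varepsilon/2-o(1)\}\lambda d_n}.
\end{equation}
This is smaller than every power of $n$, because $\lambda d_n\ge\frac12(\log n)^{3/2}$.

\medskip\noindent\emph{Step 2: the derivative of $\Lambda$.}
Stirling's formula and Pinsker's inequality give
\[
 \mu_\xi(j)\le Cn^{-1/2}e^{-4(j-n\vartheta)^2/n}.
\]
With the local limit theorem this gives $\Ee M=n\vartheta+o(\sqrt n)$ and $\Var M\sim n/8$. Since $4d^2/n\ge\frac12(1+\varepsilon)\log n$, it also gives
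\begin{equation}\label{eq:mutail}
 \max_{|j-n\vartheta|>d}n\mu_\xi(j)+\sum_{|j-n\vartheta|>d}|j-n\vartheta|\,\mu_\xi(j)=O(n^{-\varepsilon/2}).
\end{equation}
By \eqref{eq:dF} and $dp/d\xi\le\min\{p\bar p,q\bar q\}$,
\[
 |\partial_\xi W|\le n\,\partial_x(a^{s-1}-b^{t-1}).
\]
The right side has integral at most $2n$, and it is at most $nk\{f_p(j)+f_q(j)\}$. Use \eqref{eq:tails} on the cells with $|j-n\vartheta|\le d$ and \eqref{eq:mutail} on the others. We obtain
\[
 \Ee\bigl[(1+|M-\Ee M|)(1-W)\bigr]+\Ee|\partial_\xi W|\to0 .
\]
The score of $\mu_\xi$ is $M-\Ee M$, and $\chi$ and $\partial_\xi\chi$ are bounded. Hence $\Ee W-1$ and $\Ee[\chi W]-\Ee\chi$ tend to zero together with their $\xi$-derivatives. Finally, $2\Ee\chi=e^\xi-(1+e^\xi)\Ee M/n$, so
\[
 2\,\partial_\xi\Ee\chi=e^\xi\Bigl(1-\frac{\Ee M}n\Bigr)-(1+e^\xi)\frac{\Var M}n\to\frac14 .
\]
This proves $\partial_\xi\Lambda\to1/8$.

\medskip\noindent\emph{Step 3: localization.}
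Condition on the largest low score and the smallest high score to get
\[
 Q=st\,\Ee\bigl[a(\tX)^{s-1}b(\tY)^{t-1};\ \tX>\tY\bigr].
\]
At the center, restrict to $X=Y\in[n/2-d,n/2+d]$ and use \eqref{eq:tails}. This gives
\[
 Q(\pc)\ge\bigl\{\tfrac12-o(1)\bigr\}\,st\,\Pp(X=Y)\ge c\,st\,n^{-1/2}(1-\delta^2)^n .
\]
For general $p$, put $H=\sqrt{pq}+\sqrt{\bar p\bar q}$. Then $f_p(i)f_q(j)=H^{2n}f_\vartheta(i)f_\vartheta(j)e^{-\lambda'(i-j)}$. Since $\sum_{l\ge0}e^{-\lambda l}\le1/\delta$,
\[
 Q(p)\le st\,\Pp(X\ge Y)\le st\,\delta^{-1}H^{2n}\max_jf_\vartheta(j).
\]
By continuity, this holds also at the endpoints, where $\vartheta\in\{0,1\}$.

Write $p=\sin^2\alpha_1$ and $q=\sin^2\alpha_2$. Then $H=\cos(\alpha_2-\alpha_1)$, $H(1-2\vartheta)=\cos(\alpha_1+\alpha_2)$ and $\delta=\sin(\alpha_2-\alpha_1)\sin(\alpha_1+\alpha_2)$. It follows that $1-H^2\ge\delta^2$ and
\[
 1-\delta^2=H^2\{1+(1-2\vartheta)^2(1-H^2)\}\ge H^2\{1+\delta^2(1-2\vartheta)^2\}.
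\]
Any point with $Q(p)\ge Q(\pc)$ therefore satisfies
\[
 \{1+\delta^2(1-2\vartheta)^2\}^n\le C\delta^{-1}\sqrt n\,\max_jf_\vartheta(j).
\]
The right side is at most $Cn$, and $n\delta^2\ge\log^2n$, so $\vartheta\to1/2$. Then $\max_jf_\vartheta(j)=O(n^{-1/2})$, and the same inequality gives \eqref{eq:window}. \qed

\section{Small gaps}\label{app:small}

We work under the hypotheses of Proposition~\ref{prop:small}. The symbol $\tO(y)$ means $O(y\log^Cn)$ for some constant $C$. An error is \emph{negligible} if its relative size is smaller than every power of $n$. Put
\[
 R=\log^2n,\qquad \sigma=\sqrt{np\bar p},\qquad x=np+\sigma w,\qquad z=\frac{n\delta}\sigma=O(\log n),
\]
\[
 L=-\log\Phi,\qquad V=(s-1)L(w)+(t-1)L(z-w).
\]
Primes on functions of $(w,p)$ denote $w$-derivatives.

\subsection{Analytic form of the summand}

The next inequality is the source of the constant $\pi^3$.

\begin{lemma}\label{lem:mills}
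On the real line, $0<L''<1$ and $L''\le\frac2\pi+(\frac4\pi-1)(L-\log2)$.
\end{lemma}

\begin{proof}
Let $m=\phi/\Phi=-L'$ and $r=w+m$, so that $L''=mr$. The mean and variance of a $N(w,1)$ variable conditioned to be positive are $r$ and $r'=1-mr$, so both are positive. With $g=r(r+m)$ we have $L'''=(g-1)L'$. We show that $g$ is increasing. Then $L''$ is a concave function of $L$, and the claimed bound is its tangent at $w=0$.

Direct calculation gives
\[
 rg'=2r^4-(g-1)(g+r^2).
\]
At a zero of $g'$ we have $g-1<2r^2$, and hence $(rg')'=2rr'\{4r^2-(g-1)\}>0$. Suppose that $g'(w_0)\le0$. Then $g(w_0)>1$, and $g'<0$ on $(-\infty,w_0)$. This contradicts $g(w)\to1$ as $w\to-\infty$.
\end{proof}

\begin{lemma}\label{lem:analytic}
For each $u\in[0,1]$ there is a function $\ell_u(w,p)$, analytic within distance $R^{-3}$ of $[-2R,2R]\times\mathcal K$ and real at real points, such that
\[
 e^{\ell_u(w,p)}=2\pi\sigma^2f_p(j)f_q(j)W(j+u)\qquad\text{when }x=j+u .
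\]
Uniformly in $u,v\in[0,1]$,
\begin{gather}
 \ell_u=-\tfrac12w^2-\tfrac12(w-z)^2-V+\tO\{n^{-1/2}(1+|V|)\},\label{eq:ell}\\
 \ell_u-\ell_v=\tO(1),\qquad \ell_u-\ell_{1-u}=\tO(n^{-1/2}).\label{eq:elldiff}
\end{gather}
Within distance $R^{-3}/2$, the same error bounds hold after any fixed number of differentiations in $w$ and $p$.
\end{lemma}

\begin{proof}
Extend $f_p(x)$ to complex arguments by the gamma function. The beta integral gives
\[
 \mathsf F_p(x):=\int_p^1\frac xvf_v(x)\,dv=1-\int_0^p\frac xvf_v(x)\,dv,
\]
and $\mathsf F_p$ agrees with $F_p$ at the integers $1,\dots,n$. We claim that, within distance $R^{-2}$ of $[-3R,3R]\times\mathcal K$,
\begin{equation}\label{eq:gauss}
 \frac{\sigma f_p(x)}{\phi(w)},\quad\frac{\mathsf F_p(x)}{\Phi(w)},\quad\frac{1-\mathsf F_p(x)}{\Phi(-w)}
 \quad\text{are all }1+\tO(n^{-1/2}).
\end{equation}
The first assertion is Stirling's formula.

For the other two, integrate along the straight segments from $p$ to $1$ and from $0$ to $p$. The numbers $v$, $1-v$, $x-1$, $n-x$ and the direction of integration all have argument $O(R^{-2})$. Along either segment, the logarithm of the modulus of the integrand therefore has second derivative at most $-cn$. Its first derivative at $v=p$ is $O(R\sqrt n)$. For large $C$, the part $|v-p|>CR/\sqrt n$ thus contributes $O(e^{-10R^2})$.

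On the remaining part, put $\eta=(x-nv)/\sigma$. Stirling's formula turns the integrand into $\phi(\eta)\{1+\tO(n^{-1/2})\}$, and $|\phi(\eta)|\le2\phi(\Re\eta)$ because $\Im\eta=O(1/R)$. Since $\Phi(\pm w)\sim\Phi(\pm\Re w)\ge e^{-5R^2}$, this proves \eqref{eq:gauss}.

Now define
\begin{align*}
 a_u&=(1-u)\mathsf F_p(x-u)+u\mathsf F_p(x+1-u),\\
 b_u&=1-(1-u)\mathsf F_q(x-u)-u\mathsf F_q(x+1-u),\\
 \ell_u&=\log\{2\pi\sigma^2f_p(x-u)f_q(x-u)\}+(s-1)\log a_u+(t-1)\log b_u .
\end{align*}
The two tail estimates in \eqref{eq:gauss} together give $\log a_u=-L(w)\{1+\tO(n^{-1/2})\}$. The standardized variable for $q$ is $w-z+\tO(n^{-1/2})$, so likewise $\log b_u=-L(z-w)\{1+\tO(n^{-1/2})\}$. This proves \eqref{eq:ell}.

Cauchy's estimate gives $\partial_x^i\mathsf F_p/\mathsf F_p=\tO(n^{-i/2})$. By Taylor's formula,
\[
 \frac{a_u}{\mathsf F_p(x)}=1+\frac{u(1-u)}2\,\frac{\partial_x^2\mathsf F_p}{\mathsf F_p}+\tO(n^{-3/2}),
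\]
and the same holds for $b_u$ with $1-\mathsf F_q$. The second term is $\tO(1/n)$ and is invariant under $u\mapsto1-u$. As $k\le n$, \eqref{eq:elldiff} follows. Finally, $V$ changes by a factor $1+o(1)$ on polydiscs of radius $R^{-3}$, so Cauchy's estimate applies to the error terms.
\end{proof}

On $[-3R,3R]$, the usual normal tail bounds give $L^{(i)}=\tO(L)$ and $L=\tO(L'')$. Hence, at real points,
\begin{equation}\label{eq:concave}
 -\ell_u''=(2+V'')\{1+\tO(n^{-1/2})\}\in[1,2k],\qquad
 \partial_p\ell_u'=\tO(-\ell_u'').
\end{equation}
In particular $\ell_u$ is concave in $w$. All its derivatives of fixed order are $\tO(n)$, also at complex points.

We may discard large $|w|$. Take $x_1\in u+\Zz$ with $w_1=\log n+o(1)$, so that $a(x_1)^{s-1}\ge\frac12$. At a point of $u+\Zz$ with $w\ge R/2$, monotonicity gives $W\le b(x_1)^{t-1}\le2W(x_1)$. There $f_pf_q\le e^{-cR^2}$ by Hoeffding's inequality, whereas $f_pf_q\ge e^{-CR}$ at $x_1$. For $w\le-R/2$, argue in the same way from $w_1=z-\log n+o(1)$. Thus the terms with $|w|\ge R/2$ are negligible. So are their $p$-derivatives, which are larger by a factor $O(nk)$ at most. By concavity, $\ell_u\le\max\ell_u-cR^2$ near $w=\pm R$.

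For $\nu=0,1$ define
\[
 S_{u,\nu}=2\pi\sigma\sum_{j=0}^nw^\nu f_p(j)f_q(j)W(j+u),\qquad
 I_{u,\nu}=\int_{-R}^Rw^\nu e^{\ell_u}\,dw,\qquad I_u=I_{u,0},
\]
where $w=(j+u-np)/\sigma$ in the sum. Since $j/n=p+(\sigma w-u)/n$, we can write $\chi=\chi_0+\chi_1w$ with
\begin{equation}\label{eq:chi}
 \chi_0=\frac{p(2q-1)}{2\bar q}+\bigl(u-\tfrac12\bigr)(e^\xi\bar p+p)+O(n^{-1}),\qquad
 \chi_1=O(n^{-1/2}).
\end{equation}
The errors have $p$-derivatives of the same orders. Then
\begin{equation}\label{eq:LambdaS}
 \Lambda=\int_0^1(\chi_0S_{u,0}+\chi_1S_{u,1})\,du\Big/\int_0^1S_{u,0}\,du .
\end{equation}
Let $\Lambda^\circ$ be the same ratio with $I$ in place of $S$.

\subsection{The smooth part}

Consider a density proportional to $e^\ell$ on $[-R,R]$, with $\ell''<0$. Then
\begin{equation}\label{eq:cov}
 |\Cov(g,h)|\le\sup|g'/\ell''|\,\sup|h'| .
\end{equation}
This is a weak form of the inequality in \cite{MO}. To see it, write the covariance with two independent copies of $w$. This bounds the left side by the right side times $\Cov(-\ell',w)$, and integration by parts gives $\Cov(-\ell',w)\le1$.

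Put $h=\ell_u-\ell_v$, and let $\Ee_\alpha$ refer to the density proportional to $\exp(\ell_v+\alpha h)$. Then $\log(I_u/I_v)=\int_0^1\Ee_\alpha h\,d\alpha$, and
\[
 \partial_p\Ee_\alpha h=\Ee_\alpha\partial_ph+\Cov_\alpha\bigl(\partial_p(\ell_v+\alpha h),h\bigr).
\]
By \eqref{eq:elldiff}, \eqref{eq:concave} and \eqref{eq:cov}, for $i=0,1$,
\[
 \partial_p^i\log\frac{I_u}{I_v}=\tO(1),\qquad
 \partial_p^i\log\frac{I_u}{I_{1-u}}=\tO(n^{-1/2}),\qquad
 \partial_p^i\frac{I_{u,1}}{I_u}=\tO(1).
\]
The last bound uses \eqref{eq:cov} with $h=w$.

The normalized weight $\pi_u=I_u/\int_0^1I_v\,dv$ therefore satisfies $\partial_p\pi_u=\tO(\pi_u)$. Pairing $u$ with $1-u$ shows that
\[
 \int_0^1\bigl(u-\tfrac12\bigr)\pi_u\,du
 =\frac12\int_0^1\bigl(u-\tfrac12\bigr)\Bigl(1-\frac{I_{1-u}}{I_u}\Bigr)\pi_u\,du
\]
is $\tO(n^{-1/2})$, as is its $p$-derivative. With \eqref{eq:chi}, we conclude that
\begin{equation}\label{eq:smooth}
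 \partial_p^i\Bigl\{\Lambda^\circ-\frac{p(2q-1)}{2\bar q}\Bigr\}=\tO(n^{-1/2}),\qquad i=0,1 .
\end{equation}

\subsection{The oscillating part}

Regard $g=\sigma^{-1}w^\nu e^{\ell_u}$ as a function of $(x,p)$, and put $y=\pi^{-1}\beta\log n$. Take a rectangle with horizontal sides $\Im x=\pm y$ and with vertical sides near $w=\pm R$, midway between points of $u+\Zz$. Apply the residue theorem to $\partial_p^ig/(e^{2\pi\mathrm i(x-u)}-1)$, where $\partial_p$ is taken at fixed $x$. For $i=0,1$, this gives
\begin{equation}\label{eq:poisson}
 \partial_p^i(S_{u,\nu}-I_{u,\nu})
 =2\Re\int_{\Im x=y}\frac{\partial_p^ig}{e^{-2\pi\mathrm i(x-u)}-1}\,dx+\text{negligible terms}.
\end{equation}
To check that the vertical sides are negligible, and to estimate the integral, use Taylor's formula:
\begin{equation}\label{eq:shift}
 \Re\,\ell_u(w+\mathrm iy/\sigma)=\ell_u(w)-\frac{y^2}{2\sigma^2}\ell_u''(w)+\tO(n^{-1/2}).
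\end{equation}
By \eqref{eq:concave}, a shift by at most $y$ multiplies $|e^{\ell_u}|$ by at most a fixed power of $n$. Also $I_u\ge cn^{-1/2}e^{\max\ell_u}$. Hence only the set
\[
 \mathcal B=\{w:\ell_u(w)\ge\max\ell_u-R\}
\]
contributes.

For $w\in\mathcal B$, compare with $w=0$, where $V\le(k-2)\log2$. By \eqref{eq:ell}, $V(w)\le(k-2)\log2+\tO(\sqrt n)$. Lemma~\ref{lem:mills} and \eqref{eq:concave} then give
\[
 -\ell_u''(w)\le\frac{2k}\pi+\tO(\sqrt n).
\]
The increase in \eqref{eq:shift} is therefore at most $y^2k/(\pi\sigma^2)+o(1)\le\beta\log n+o(1)$. The denominator in \eqref{eq:poisson} has modulus asymptotic to $e^{2\pi y}=n^{2\beta}$.

Since $|\ell_u''|\le2k$, we have $\ell_u'^{\,2}\le4kR$ on $\mathcal B$. Thus $\ell_u'=\tO(\sqrt n)$ there, also after the shift. At fixed $x$, $\partial_pw=O(\sqrt n)$, so $\partial_pg=\tO(n)\,|\sigma^{-1}e^{\ell_u}|$. Altogether,
\begin{equation}\label{eq:osc}
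 \partial_p^i(S_{u,\nu}-I_{u,\nu})=\tO(n^{i-\beta})\,I_u,\qquad i=0,1 .
\end{equation}
Since $\partial_p^iI_{u,\nu}=\tO(n^i)I_u$, the quotient rule gives $\partial_p^i(\Lambda-\Lambda^\circ)=\tO(n^{i-\beta})$. Together with \eqref{eq:smooth}, this proves Proposition~\ref{prop:small}. \qed

\subsection{Sharpness of the constant}\label{app:odd}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Take $\delta=0$, $p=\frac12$ and $s=t$, so that $\beta=\pi^3/(4\kappa)<1$. We show that $\partial_p\Lambda<0$ for large odd $n$. By continuity, $\partial_p\Lambda(\pc)<0$ then holds for small positive $\delta$, which gives $P''(\pc)<0$.

Put $x_0=(n+1)/2$, an integer, and let $w_0$ be the corresponding value of $w$. Reflection gives $\ell_u(w_0+w)=\ell_{1-u}(w_0-w)$, so $\ell_u'(w_0)=\tO(n^{-1/2})$ by \eqref{eq:elldiff}. By \eqref{eq:concave}, $\ell_u''(w_0)=-2k/\pi+\tO(\sqrt n)$. At $x_0$ we have $a_u+b_u=1$ and $a_u=\frac12+\tO(1/n)$. Hence $\ell_u(w_0)$ is independent of $u$ up to $o(1)$. Since $z\equiv0$, \eqref{eq:ell} also gives $\partial_p\ell_u=\tO(\sqrt n)$ at fixed $w$.

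Let $v=y/(2\pi)$, which equals $\pi n/(8k)+\tO(1/n)$. For $\nu=0$ and complex $\eta=\tO(1)$, Taylor's formula yields
\[
 g(x_0+\eta)=g(x_0)\,e^{-\eta^2/(2v)}\{1+\tO(n^{-1/2})\},\qquad
 \partial_p\log g(x_0+\eta)=\frac{n\eta}v+\tO(\sqrt n).
\]
These expansions cover $\mathcal B$ and its shift. In particular $I_u\sim I_0$ uniformly in $u$. For $\eta=\eta_1+\mathrm iy$ with $\eta_1$ real,
\[
 e^{-\eta^2/(2v)+2\pi\mathrm i\eta}=n^{-\beta}e^{-\eta_1^2/(2v)},\qquad
 \frac\eta v=\frac{\eta_1}v+2\pi\mathrm i .
\]
Substitution in \eqref{eq:poisson} gives
\[
 \partial_p(S_{u,0}-I_u)=n^{1-\beta}I_0\{4\pi\sin(2\pi u)+o(1)\}.
\]

The numerator of \eqref{eq:LambdaS} vanishes at $p=\frac12$. The numerator of $\Lambda^\circ$ has derivative $\tO(I_0)$, by \eqref{eq:smooth} and $\partial_pI_u=\tO(\sqrt n)I_0$. By \eqref{eq:chi} and \eqref{eq:osc}, the derivative of their difference is
\[
 \int_0^1\bigl(u-\tfrac12\bigr)\,\partial_p(S_{u,0}-I_u)\,du+\tO(n^{1/2-\beta})I_0 .
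\]
Since $\int_0^1(u-\frac12)\sin(2\pi u)\,du=-1/(2\pi)$, we obtain $\partial_p\Lambda=-\{2+o(1)\}n^{1-\beta}<0$.
\end{proof}

\section{Exclusion of the ends}\label{app:ends}

We prove Proposition~\ref{prop:ends}. By reflection, it suffices to treat $q\le\varepsilon_0$. For noninteger $x\in(0,n+1)$ put $\zeta_\theta(x)=\Phi^{-1}(F_\theta(x))$, a decreasing function of $\theta$. We show that it decreases faster near $\theta=0$ than near $\theta=\frac12$.

\medskip\noindent\emph{Step 1: speed near the center.}
For $X\sim\Bin(n,\theta)$,
\[
 -\theta\bar\theta\,\partial_\theta F_\theta(x)=\Ee[n\theta-X;\ \tX\le x]=\Ee[X-n\theta;\ \tX>x].
\]
Put $v=\min\{F_\theta(x),1-F_\theta(x)\}$. Jensen's inequality and Hoeffding's bound $\Ee e^{\alpha(X-n\theta)}\le e^{n\alpha^2/8}$ show that this quantity is at most $v\sqrt{(n/2)\log(1/v)}$. Since $v\sqrt{\log(1/v)}\le C\phi(\Phi^{-1}(v))$ for $v\le\frac12$, there is an absolute $C_0$ such that
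\begin{equation}\label{eq:slow}
 -\partial_\theta\zeta_\theta\le C_0\sqrt n\qquad(\tfrac13\le\theta\le\tfrac23).
\end{equation}

\medskip\noindent\emph{Step 2: speed near zero.}
Let $1\le j\le n-1$. By \eqref{eq:dF}, $y\mapsto1-F_{y^2}(x)$ is a distribution function on $(0,1)$. Its density is proportional to
\[
 y^{2j-2}(1-y^2)^{n-j-1}\cdot y(1+\alpha y^2)
\]
for some $\alpha>-1$. The last factor is log-concave, since the second derivative of its logarithm is $-(1+3\alpha^2y^4)/\{y(1+\alpha y^2)\}^2$. The logarithm of the density therefore has second derivative at most $-c_n$, where $c_n=2(n-2)$.

We now use the comparison of \cite{BL} in one dimension. Let $\mathcal J(v)$ be the density at the $v$-quantile, and put $\mathcal G=\sqrt{c_n}\,\phi\circ\Phi^{-1}$. Then $\mathcal J\mathcal J''\le-c_n=\mathcal G\mathcal G''$. At a positive maximum of $\mathcal G-\mathcal J$ we would have
\[
 \mathcal G''\le\mathcal J''\le-c_n/\mathcal J<-c_n/\mathcal G=\mathcal G'',
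\]
which is impossible. Hence $\mathcal J\ge\mathcal G$, that is, $-\partial_\theta\zeta_\theta\ge\sqrt{(n-2)/(2\theta)}$.

On the two remaining cells, $F_\theta=u\bar\theta^{\,n}$ or $1-F_\theta=(1-u)\theta^n$. There
\[
 -\partial_\theta\zeta_\theta\ge\frac{n\Phi(-|\zeta_\theta|)}{\phi(\zeta_\theta)}\ge\frac n{1+|\zeta_\theta|}.
\]
For a small absolute $\varepsilon_0$ and large $n$, we conclude that
\begin{equation}\label{eq:fast}
 -\partial_\theta\zeta_\theta\ge2C_0\sqrt n
 \qquad\text{if }0<\theta\le\varepsilon_0\text{ and }|\zeta_\theta|\le\varepsilon_0\sqrt n .
\end{equation}

\medskip\noindent\emph{Step 3: comparison.}
For $p>0$, the variable $Z=\zeta_p(\max_i\tX_i)$ is distributed as the maximum of $s$ independent standard normal variables. Moreover,
\[
 P(p)=\Ee\,\Phi\bigl(-\zeta_q(\max_i\tX_i)\bigr)^t .
\]
Put $\eta=C_0\sqrt n\,\delta=O(\log n)$. By \eqref{eq:slow}, $P(\pc)\le\Ee\,\Phi(\eta-Z)^t$.

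If $q\le\varepsilon_0$, then \eqref{eq:fast} gives $\zeta_q\le Z-2\eta$ on the event $|Z|\le\varepsilon_0\sqrt n/2$. Off this event we still have $\zeta_q\le Z$. Keep the gain from $-1\le Z\le0$, an event of probability at least $3^{-s}$, and bound the loss from $|Z|>\varepsilon_0\sqrt n/2$. This gives
\[
 P(p)-P(\pc)\ge\eta\bigl\{3^{-s}2^{-t}\phi(2\eta+1)-2k^2e^{-\varepsilon_0^2n/8}\bigr\}.
\]
The first term in braces is $e^{-o(n)}$, so the bound is positive for large $n$. It does not depend on $p$, and so extends to $p=0$ by continuity. \qed

\end{document}
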